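# Inversion in the SQUID with an Uncertain Flux: The Least Possible Decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how reliably the fluxoid state of a SQUID can be reversed when the tunneling energy is Δ, the decoherence rate is D, and the level crossing is located only to within ±W. Every sweep is allowed, adiabatic or not and of any duration. We prove that the least possible failure probability is, up to absolute constants, (D/Δ)[1 + min(1, W/Δ) ln(Δ/D)]. For large W and weak damping, no procedure improves on the linear adiabatic sweep by more than a factor 1.66. For small W, a flat π pulse with two weak tails removes the logarithm, and we find the leading cost of the uncertainty exactly. The uncertainty is asymptotically free if and only if W ln(Δ/D) ≪ Δ. The main inequality also turns any observed inversion into a lower bound on the decoherence time, without knowledge of the sweep.

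## I. Introduction

Reversing the flux in a SQUID ring is one of the simplest operations that need coherence between macroscopically distinct states. Silvestrini and Stodolsky [1] proposed to do it by sweeping the applied flux through the level crossing. The sweep time at which the reversal fails would measure the decoherence time, and a successful reversal would serve as a NOT operation. They supported this with numerical solutions of a damped Bloch equation. Such sweeps have since been carried out on flux qubits [2].

Much is now known about particular sweeps. Kayanuma treated strong damping [3]. Lacour and co-workers gave a uniform approximation for the damped transition and optimized adiabatic paths [4].

The attraction of a sweep is that one need not know where the crossing lies. Without damping, this tolerance can be had to any accuracy [5]. With damping, tolerant pulses have been designed numerically [6].

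The work closest to ours is that of Lu et al. [7]. They showed, to first order in D, that no pulse does better than the flat π pulse, whose error is πD/4Δ. They also built a pulse that cancels the leading effect of an offset. By their formulas its dephasing error is about 3.3 times that of the flat pulse. The general bound of Ref. [8] limits control errors from above. We know of no earlier lower bound that says how much decoherence must be accepted in return for tolerance.

Here we find this price, optimized over all sweeps. The basic idea is to make the offset complex. Success over a range of real offsets forces a fictitious absorbing spin to lose nearly all its norm. It cannot do so unless the real spin spends a corresponding time away from the vertical, where it decoheres. Analytic functions then also show how to build sweeps that reach the bound.

## II. Inversion with an Uncertain Flux

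As in Ref. [1], the two lowest fluxoid states are described by a polarization **P**, with

$$\dot{\mathbf P}=\mathbf V\times\mathbf P-D\,\mathbf P_{tr},\qquad \mathbf V=(\Delta,0,\epsilon(t)+\omega).\tag{1}$$

Here ε(t) is the applied bias, ω is an unknown constant offset, and "tr" denotes the horizontal part. Initially **P** is the vertical unit vector **e**.

In a frame turning about **e** with the bias,

$$\mathbf V=(\mathrm{Re}\,q,\ \mathrm{Im}\,q,\ \omega),\qquad q=\Delta e^{-i\int\epsilon\,dt}.\tag{2}$$

We call any measurable q with |q| ≤ Δ, vanishing outside some interval [0,T], a *waveform*. This includes devices with a tunable barrier. The failure probability, its worst value, and the optimum are

$$\delta(\omega)=\tfrac12[1+P_3(T)],\qquad \bar\delta=\max_{|\omega|\le W}\delta(\omega),\qquad \delta_*=\inf_q\bar\delta .$$

Bias sweeps alone give the same infimum. Each point of the disc |q| ≤ Δ is the midpoint of two points on its boundary. Rapid alternation, followed by smoothing of the phase, therefore gives sweeps $q_j$ of the form (2) with $\int_0^t(q_j-q)\to0$ uniformly. An integration by parts shows that the solutions converge uniformly for |ω| ≤ W.

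Put

$$L=\ln(\Delta/D),\qquad \lambda=WL/\Delta .$$

We shall prove three results.

**A) All offsets.** There are absolute constants $c_1,c_2>0$ such that, for $0<D\le\Delta/10$ and every W ≥ 0,

$$c_1\frac D\Delta\,[1+\min(\lambda,L)]\ \le\ \delta_*\ \le\ c_2\frac D\Delta\,[1+\min(\lambda,L)].\tag{3}$$

**B) Large offsets.** If D/Δ → 0 and W/Δ → ∞, then

$$\frac{1+\sqrt2}{4}-o(1)\ \le\ \frac{\delta_*}{DL/\Delta}\ \le\ 1+o(1).\tag{4}$$

The upper bound is met by a linear sweep.

**C) Small offsets.** If D/Δ → 0 and λ → 0, with ln(Δ/W) = o(L), then

$$\delta_*=\frac D\Delta\left[\frac\pi4+\frac\lambda\pi\,(1+o(1))\right].\tag{5}$$

Moreover, as D/Δ → 0, we have $\delta_*\sim\pi D/4\Delta$ if and only if λ → 0.

In the derivations we set Δ = 1. The letter C denotes constants that may change from line to line.

## III. Damping

### Exposure

Let $\mathbf p=\mathbf P/|\mathbf P|$ and $z=p_3=\cos\theta$. Equation (1) gives

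$$\dot{\mathbf p}=\mathbf V\times\mathbf p+Dz(\mathbf e-z\mathbf p),\qquad \frac{d}{dt}\ln|\mathbf P|=-D(1-z^2).\tag{6}$$

Continue the motion beyond T with q = 0, so that $|\mathbf P|\to|P_3(T)|$. The *exposure* X then satisfies

$$X\equiv\int_0^\infty(1-z^2)\,dt=\frac1D\ln\frac1{|1-2\delta|}.\tag{7}$$

If δ < 1/2, the angle θ runs from 0 to π with $|\dot\theta|\le1+D/2$. Hence

$$X\ge\frac{\pi}{2+D}.\tag{8}$$

This is the argument of Ref. [7], taken to finite D.

### An inequality for all waveforms

For D ≤ Δ/2, every waveform and every real $\omega_0$ satisfy

$$\frac1\pi\int_{-\infty}^{\infty}\frac{b\,\ln[1/\delta(\omega)]}{(\omega-\omega_0)^2+b^2}\,d\omega\ \le\ \gamma\left(\frac\Delta D+3\right)\ln\frac1{|1-2\delta(\omega_0)|},\tag{9}$$

where $b=\sqrt2\,\Delta-D$ and $\gamma=2\sqrt2-2$. This resembles the Bode and Poisson integrals of feedback theory [9].

To prove it, consider the undamped equation

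$$\dot\psi_1=-\tfrac i2\bar q\psi_2,\qquad \dot\psi_2=i\omega\psi_2-\tfrac i2q\psi_1,\qquad \psi(0)=(1,0).\tag{10}$$

The amplitude $a(\omega)=\psi_1(T)$ is entire, and |a| ≤ 1 for Im ω ≥ 0.

The D term in Eq. (1) is a Lindblad term with jump operator $\sqrt{2D}\,|2\rangle\langle2|$. The density matrix is the sum of a term without jumps and positive terms [10]. The former obeys Eq. (10) with ω replaced by ω + iD. Thus, for real ω,

$$|a(\omega+iD)|^2\le\delta(\omega).\tag{11}$$

The logarithm of the modulus of a bounded analytic function is at most the Poisson integral of its boundary values. The left side of Eq. (9) is therefore at most

$$\ell=-\ln|a(\omega_0+i\sqrt2)|^2 .$$

Let **Π** be the unit polarization of ψ at this complex offset, and let ζ be its vertical component. With **V** evaluated at $\omega_0$, Eq. (10) gives

$$\dot{\boldsymbol\Pi}=\mathbf V\times\boldsymbol\Pi+\sqrt2(\mathbf e-\zeta\boldsymbol\Pi),\qquad \ell=\sqrt2\int_0^\infty(1-\zeta)\,dt .$$

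Since $\dot\zeta\ge\sqrt2(1-\zeta^2)-\sqrt{1-\zeta^2}$, the value of ζ never falls below $\zeta_0=1/\sqrt2$.

Now compare **Π** with the real spin **p** at offset $\omega_0$. Write $\cos\beta=\mathbf p\cdot\boldsymbol\Pi$ and $u=z-\zeta\cos\beta$. The waveform drops out of the equation for β:

$$\frac{d}{dt}\cos\beta=\sqrt2\,u+Dz(\zeta-z\cos\beta).\tag{12}$$

We have $u=\mathbf p\cdot(\mathbf e-\zeta\boldsymbol\Pi)$, and the vector in parentheses is perpendicular to **Π**. So $|u|\le\sqrt{1-\zeta^2}\,\sin\beta$. Substituting $z=u+\zeta\cos\beta$ gives

$$\begin{aligned}1-z^2+\sqrt2\,u\cos\beta&=1-\zeta^2\cos^2\beta-u^2-2(\zeta-\zeta_0)u\cos\beta\\&\ge\zeta^2\sin^2\beta+(1-\zeta^2)\cos^2\beta-2(\zeta-\zeta_0)\sqrt{1-\zeta^2}\,\sin\beta\,|\cos\beta| .\end{aligned}$$

The last expression equals

$$(1+\zeta_0)(1-\zeta)+(\zeta-\zeta_0)\Big[\big(\sqrt{1+\zeta}\,\sin\beta-\sqrt{1-\zeta}\,|\cos\beta|\big)^2+\sqrt2\sin^2\beta\Big].$$

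Consequently

$$(1+\zeta_0)(1-\zeta)\le1-z^2+\sqrt2\,u\cos\beta .\tag{13}$$

The D term in Eq. (12) is controlled by

$$|\zeta-z\cos\beta|=|\zeta(1-z^2)-z\,\mathbf p_{tr}\cdot\boldsymbol\Pi_{tr}|\le\tfrac32(1-z^2)+(1-\zeta).$$

Insert Eq. (12) in Eq. (13) and integrate. The total derivative contributes $\frac12(\cos^2\beta-1)\le0$, so

$$\ell\le\frac{\sqrt2\,(1+\frac32D)}{1+\zeta_0-D}\,X\le\gamma(1+3D)X .$$

With Eq. (7), this proves Eq. (9).

Taking $\omega_0=0$ and keeping only |ω| ≤ W, we obtain for $\bar\delta<1/2$

$$\frac2\pi\arctan\!\Big(\frac{W}{\sqrt2\,\Delta}\Big)\,\ln\frac1{\bar\delta}\ \le\ \gamma\left(\frac\Delta D+3\right)\ln\frac1{1-2\bar\delta}.\tag{14}$$

The lower bounds in A) and B) follow. If $\bar\delta\ge DL$ there is nothing to prove. Otherwise $\bar\delta<1/4$ and $\ln(1/\bar\delta)\ge L-\ln L\ge L/2$. Equation (14) then bounds $\bar\delta$ below by a constant times DL min(W,1), and Eq. (8) bounds it below by a constant times D. In the limit B), Eq. (14) gives the constant $1/2\gamma=(1+\sqrt2)/4$.

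### Estimating a given waveform

For upper bounds we need an estimate that remains useful when T exceeds 1/D. Let **m**(t) be a unit vector going from **e** to −**e**. Suppose it obeys the undamped equation apart from finitely many jumps, of total length J. With $X_m=\int|\mathbf m_{tr}|^2dt$, we have

$$\delta\le\tfrac12\big(\sqrt{DX_m}+J\big)^2.\tag{15}$$

To see this, put

$$Q=|\mathbf P-\mathbf m|^2+\tfrac12(1-|\mathbf P|^2)=1-\mathbf m\cdot\mathbf P+\tfrac12|\mathbf P-\mathbf m|^2 .$$

Between jumps, $\dot Q=D(|\mathbf m_{tr}|^2-|\mathbf P_{tr}-\mathbf m_{tr}|^2)\le D|\mathbf m_{tr}|^2$. At a jump, $\sqrt Q$ grows by at most the length of the jump. Since Q starts at 0 and ends at no less than 2δ, Eq. (15) follows.

We may also use waveforms of infinite duration, provided **m** approaches the poles uniformly for |ω| ≤ W. Cutting them off adds two arbitrarily small jumps.

### The linear sweep

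Take ε = −vt in Eq. (1). The offset only shifts the crossing, from which we now measure time. For t < 0 let **m** be the solution coming from **e**, and for t > 0 the solution going to −**e**. The Landau–Zener probability of remaining in the initial well is $e^{-\pi/2v}$ [11], so $J=2e^{-\pi/4v}$.

Let $E=\sqrt{1+v^2t^2}$. The vector $\mathbf V/E-(0,v/E^3,0)$ obeys the undamped equation up to a source of size $|d(v/E^3)/dt|$. Integrating this source from the appropriate end gives $|\mathbf m-\mathbf V/E|\le2v/E^3$. Hence $|\mathbf m_{tr}|\le(1+2v)/E$ and $X_m\le\pi(1+2v)^2/v$.

With v = π/2L, Eq. (15) gives, for every W,

$$\delta_*\le D\big(\sqrt L+\sqrt2+\pi/\sqrt L\big)^2.\tag{16}$$

This completes B), and also A) for W ≥ 1/128.

## IV. Parameter Values

Reference [1] estimates Δ = 600 MHz and, at 10 mK, D = 0.96 MHz. Then D/Δ = 1/625 and L ≈ 6.4. With a perfectly known flux the best error is about $1.3\times10^{-3}$. For W → ∞, Eq. (14) excludes every error below $5\times10^{-3}$, whatever the waveform. The cost of the uncertainty sets in at W of order Δ/L, here about 90 MHz.

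Equation (14) can also be read as a measurement. Suppose inversion succeeds at least 99% of the time for every offset up to W = 10Δ. Equation (8), which uses one offset, gives 1/D ≥ 77/Δ. In particular D ≤ Δ/2, so Eq. (14) applies, and it gives 1/D ≥ 247/Δ. Neither the shape of the sweep nor its adiabaticity need be known. By A), no such test can be better by more than a constant factor.

## V. Nonadiabatic Procedures

For small W we use a short *core* that nearly inverts the spin. Weak *tails* then remove the remaining error while the spin is almost vertical and hardly decoheres.

### Tails

We design the tails by inverse scattering, a known method in pulse design [12]. The integral equation below is a version of Simon's A-equation [13]. What we need in addition is a bound on the exposure.

With $s=\psi_1/\psi_2$ and $\alpha=i\bar q/2$, Eq. (10) becomes

$$\dot s=-i\omega s-\alpha-\bar\alpha s^2 .\tag{17}$$

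The inverted state is s = 0. The transverse polarization is at most 2|s|, and the distance between two polarizations is at most twice that between their values of s.

Let $\rho(\omega)=\int_0^\infty k(y)e^{i\omega y}dy$, where k is continuous, $\int y|k|\,dy<\infty$, $\|k\|_1\le1/8$ and $\|k\|_\infty\le1/4$. We claim that there is a q on t ≥ 0, with |q| ≤ 1, for which the solution with s(0,ω) = ρ(ω) tends to zero uniformly in real ω and obeys

$$S(\omega)\equiv\Big(\int_0^\infty|s|^2dt\Big)^{1/2}\le\frac{N(\omega)}{1-16\|k\|_1^2},\qquad N(\omega)^2=\int\Big|\frac{\rho(\omega')-\rho(\omega)}{\omega'-\omega}\Big|^2\frac{d\omega'}{2\pi}.\tag{18}$$

Write $s=\int_t^\infty Z(t,y)e^{i\omega(y-t)}dy$ and $\alpha(t)=Z(t,t)$. Equation (17) holds if

$$Z(t,y)=k(y)-\int_0^tdt'\;\overline{Z(t',t')}\int_{t'}^ydy'\,Z(t',y')Z(t',y+t'-y').$$

Put $\hat Z(y)=\sup_{t\le y}|Z(t,y)|$. The cubic term is bounded by $\int\hat Z(t')\,(\hat Z*\hat Z)(y+t')\,dt'$.

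Let $\sigma=2\|k\|_1$, and choose τ so large that $\int(1+y/\tau)|k|\,dy\le3\sigma/4$. Use the norm

$$\|Z\|=\max\Big\{\frac1\sigma\int(1+y/\tau)\hat Z\,dy,\ \ \frac{\sup\hat Z}{2\|k\|_\infty}\Big\}.$$

The weight is increasing and submultiplicative, so the cubic term is a trilinear form of norm at most $\sigma^2\le1/16$. The equation is thus a contraction on the unit ball. Its solution has

$$|q|\le1,\qquad \|\alpha\|_1\le\sigma,\qquad |s|\le\frac{\sigma}{1+t/\tau},\qquad |\partial_\omega s|\le\sigma\tau .$$

Now fix ω, and let $d(t,\omega')=[s(t,\omega')-s(t,\omega)]/(\omega'-\omega)$. Its norm in $L^2(d\omega'/2\pi)$ is bounded in t and tends to zero. From Eq. (17),

$$d(t,\omega')=\int_t^\infty e^{i\omega'(y-t)}\Big\{is(y,\omega)+\bar\alpha(y)\,[s(y,\omega)+s(y,\omega')]\,d(y,\omega')\Big\}dy .$$

By Plancherel's theorem the first term has norm at most S, with equality at t = 0. The second has norm at most $2\sigma^2\sup_t\|d\|$. Hence $\sup_t\|d\|\le2S$, and then $S\le N+4\sigma^2S$. This is Eq. (18).

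Under time reversal, $\psi_2/\psi_1$ also obeys Eq. (17), with $\alpha=-iq(-t)/2$. The same construction therefore gives a tail *before* the core that prepares $\psi_2/\psi_1=\rho$.

### Choosing ρ

Let R = 1/16 and 0 < W ≤ R/8. Let g be the error to be removed. We assume it is analytic on |ω| ≤ R, with g(0) = 0 and |g| ≤ M.

Fix $0<\varepsilon\le1/2$ and a smooth function 0 ≤ χ ≤ 1, equal to 1 for $|x|\le1+\varepsilon$ and to 0 for $|x|\ge1+2\varepsilon$. Constants may depend on χ. Define

$$G(\omega)=\frac L{2\pi}\int\frac{\chi(x/W)}{\omega-x}\,dx,\qquad F=e^{-iG},\qquad \kappa=\frac{\lambda}{2\pi}\int\chi\,dx\le(1+2\varepsilon)\frac\lambda\pi .$$

Real values of ω are approached from above. In the upper half plane |F| ≤ 1, and $|F|=\sqrt D$ wherever χ(ω/W) = 1. Since G is L times a fixed smooth function of ω/W, on the real axis

$$|1-F|\le\frac{C\kappa}{|\omega|},\qquad |F'|\le\frac{C\kappa|F|}{\omega^2+W^2}.\tag{19}$$

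Also $|1-F|^2\le2\,\mathrm{Re}(1-F)$, and $1-F(iy)\sim\kappa/y$ for large y. Poisson's formula then gives

$$\int|1-F|^2\,\frac{d\omega}{2\pi}\le\kappa .\tag{20}$$

On the annulus R/4 < |ω| ≤ R, make the Laurent splitting

$$\frac{\omega+i}{\omega}\,g\,\Big(\frac1F-1\Big)=h_++h_- .$$

Here $h_+$ is analytic inside, while $h_-$ is analytic outside and vanishes at infinity. Set

$$\rho=g(1-F)-\frac{\omega F}{\omega+i}\,h_+\quad(|\omega|<R),\qquad \rho=\frac{\omega F}{\omega+i}\,h_-\quad(|\omega|>R/4).\tag{21}$$

The two expressions agree on the annulus. So ρ is analytic in the upper half plane, smooth up to the real axis, and analytic and zero at infinity. Its Fourier transform k therefore lives on y ≥ 0 and decreases rapidly.

Put $A=M\kappa e^{C_0\kappa}$, with $C_0$ a sufficiently large constant. Cauchy's formula on the circles of radii R and R/3 shows that $h_+$ and $h_+'$ are O(A) for |ω| ≤ R/2, and that $\omega h_-$ and $\omega^2h_-'$ are O(A) for |ω| ≥ R/2. Factors of 1 + κ can be absorbed in $C_0$. With Eq. (19) we get, for real ω,

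$$|\rho|+|\omega\rho'|\le\frac{CA}{1+|\omega|},\qquad \tilde\rho\equiv\frac\rho\omega=g'(0)(1-F)+O\Big(\frac A{1+|\omega|}\Big).\tag{22}$$

We now deduce that, for |ω| ≤ W,

$$\begin{aligned}&|\rho-g|\le C(M+A)W\sqrt D,\qquad \|k\|_\infty\le CA,\qquad \|k\|_1\le C\sqrt{A(M+A)},\\&N(\omega)\le|g'(0)|\sqrt\kappa+CA+C(M+A)\sqrt W .\end{aligned}\tag{23}$$

The first bound is immediate from Eq. (21). For the second, ρ is an O(A) multiple of 1/(ω+i) plus a remainder of size $CA/(1+\omega^2)$. This also shows that k is continuous on y ≥ 0.

For the third, split ρ smoothly into pieces supported where $|\omega|\sim2^j$. The Fourier transform of a piece f has $L^1$ norm at most $C(\|f\|_2\|f'\|_2)^{1/2}$. By Eq. (22) this is at most $C[A(M+A)2^j]^{1/2}$ for j ≤ 0, and at most $CA\,2^{-j}$ for j > 0. Summing gives the bound.

For the last, write the divided difference as

$$\tilde\rho(\omega')+\omega\,\frac{\tilde\rho(\omega')-\tilde\rho(\omega)}{\omega'-\omega}.$$

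Equations (20) and (22) bound the norm of the first term. For $|\omega'|\le(1+\varepsilon)W$ we have $|F'|\le CL\sqrt D/W\le C/W$. The second term is therefore at most $C(M+A)\min(1,W/|\omega'-\omega|)$, which gives the term in $\sqrt W$.

### A flat core

Let D → 0 and λ → 0. Take q = 1 for a time π. The SU(2) propagator has

$$U_{11}=-i\omega+O(\omega^2),\qquad U_{12}=U_{21}=-i+O(\omega^2).$$

We share the correction equally between two tails. For the first take $g_-=-\omega/2$, and for the second take

$$g_+=\frac{U_{11}+U_{12}g_-}{U_{21}+U_{22}g_-}=\frac\omega2+O(\omega^2).$$

The denominator stays close to −i for |ω| ≤ R. Thus M = O(1) and A = O(κ), and Eq. (23) shows that both tails are admissible.

The reference path **m** follows the first tail and the core, then jumps to the path of the second tail. The jump has $J=O(W\sqrt D)$. The core has exposure π/2 + O(W). Since W = O(κ/L), each tail has exposure at most $4S^2\le\kappa(1+o(1))$. Equation (15), with $\varepsilon$ finally sent to zero, gives

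$$\delta_*\le D\Big[\frac\pi4+\frac\lambda\pi(1+o(1))\Big].\tag{24}$$

### A tangent core

For general λ we use the tangent sweep of magnetic resonance [14]:

$$\epsilon=B\tan(\pi t/T),\qquad |t|<T/2,\qquad B=\sqrt{1-\pi^2/T^2}.$$

In the variable x = tan(πt/T), the undamped equation is

$$\frac{d\psi}{dx}=-\frac{iT}{2\pi}\,\frac{\sigma_1+(\omega+Bx)\sigma_3}{1+x^2}\,\psi .$$

Follow the real x axis and return along a large upper semicircle. In the limit, the semicircle contributes $e^{TB\sigma_3/2}$. The straight part has the same diagonal elements as the propagator U in the frame (2), because ε is odd.

The loop encloses only the pole x = i. Its residue fixes the trace of the monodromy, so for real ω

$$e^{TB/2}U_{11}+e^{-TB/2}\,\overline{U_{11}}=2\cos(TE_+/2),\qquad E_\pm^2=1+(\omega\pm iB)^2 .$$

Combining this with its complex conjugate gives

$$U_{11}=\frac{e^{TB/2}\cos(TE_+/2)-e^{-TB/2}\cos(TE_-/2)}{\sinh TB}.$$

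This extends to complex ω and vanishes at ω = 0.

For |ω| ≤ R we have $|E_\pm|\le0.36+\pi/T$. For large T, both $U_{11}$ and $U_{22}(\omega)=\overline{U_{11}(\bar\omega)}$ are therefore $O(e^{-0.32T})$. Also $|U_{12}|\le e^{T/32}$ and det U = 1, so $1/|U_{21}|\le2e^{T/32}$. The error $g=U_{11}/U_{21}$ is thus analytic on the disc, with $M\le Ce^{-T/4}$.

Choose T to be a large constant times 1 + κ. Then M and A are small, and one tail after the core is admissible. We have $X_m\le T+O(1)$ and $J=O(\sqrt D)$. Equation (15) gives $\delta_*\le CD(1+\lambda)$ for 0 < W ≤ 1/128, and hence also for W = 0. This completes A).

## VI. Small Offsets

It remains to show that no waveform improves the coefficient 1/π in Eq. (24). In this section κ = λ/π. Under the assumptions of C), ln(1/κ) = o(L), so D is smaller than every power of κ. We need only consider waveforms with $\bar\delta\le D(\pi/4+2\kappa)$. By Eqs. (7) and (8), the spin at ω = 0 then has X = π/2 + O(κ).

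### Every good waveform has a core

Put $\mu=\kappa^{0.4}$. Let $t_2$ be the first time at which θ = π − μ, and let $t_1$ be the last earlier time at which θ = μ. Call $[t_1,t_2]$ the core. On it,

$$\int\dot\theta\,\sin^2\theta\,dt=\pi/2-O(\mu^3).$$

The core therefore has exposure at least π/2 − o(κ). The remaining exposure $X_{out}$ is O(κ).

Also $\int(1+D/2-\dot\theta)\sin^2\theta\,dt=O(\kappa)$ on the core, with a nonnegative integrand. Since sin θ ≥ sin μ there, $t_2-t_1\le\pi+o(1)$.

Choose $t_0$ in the core with $z(t_0)=0$. We must have z ≥ −1/2 before $t_0$ and z ≤ 1/2 afterwards. Otherwise a fixed range of θ would be crossed three times, adding a constant to X. It follows that

$$\int_0^\infty|z+\mathrm{sgn}(t-t_0)|\,dt\le2X.\tag{25}$$

By Eq. (6), **p** precesses about the horizontal field $\mathbf V+Dz\,\mathbf p\times\mathbf e$, of size at most 1 + D/2. Go to the frame generated by this field. The old vertical becomes a unit vector **n**(t) with $n_3=z$. Put $\nu=n_1+in_2$, so that $\int|\nu|^2dt=X$.

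During the core, **n** joins nearly opposite poles in time at most π + o(1), at speed at most 1 + o(1). By compactness it is uniformly close to a meridian traversed at unit speed. Hence

$$\Big|\tfrac12\int_{t_1}^{t_2}\nu\,dt\Big|\to1.\tag{26}$$

### The amplitude at complex offset

In the new frame Eq. (10) reads

$$\dot\phi_1=\tfrac{i\omega}2(1-z)\phi_1-\tfrac i2(\omega+iDz)\bar\nu\phi_2,\qquad \dot\phi_2=\tfrac{i\omega}2(1+z)\phi_2-\tfrac i2(\omega-iDz)\nu\phi_1 .$$

Since **p** → −**e**, we have $|a|=|\phi_2(\infty)|$. Expand in powers of ν in the region

$$|\omega|\le\kappa^{0.9},\qquad \eta=\mathrm{Im}\,\omega\ge\eta_1=\kappa^{1.1}.$$

By Eq. (25), a history with 2j+1 flips carries a factor $e^{i\omega(\Theta+O(1))}$. Here Θ is the time spent in state 2 before $t_0$ plus the time spent in state 1 afterwards. These times form j+1 intervals, one of which has $t_0$ as an endpoint. We have

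$$\int|\nu|\,e^{-\eta|t-t_0|}dt\le\sqrt{X/\eta},\qquad \iint_{t<t'}|\nu(t)\nu(t')|\,e^{-\eta(t'-t)}dt\,dt'\le X/\eta .$$

The term with 2j+1 flips is thus at most $C|\omega|\sqrt{X/\eta}\,(|\omega|^2X/\eta)^j$. The terms with j ≥ 1 sum to $|\omega|\,O(\kappa^{0.15})$. In the term j = 0, dropping D and the O(1) in the exponent costs $O((|\omega|^2+D)/\sqrt\eta)=o(|\omega|)$.

With Eq. (26) we obtain, uniformly in the region,

$$\Big|\frac{a(\omega)}\omega\Big|=|H(\omega)|+o(1),\qquad H(\omega)=c_0+\int_0^\infty f(t)e^{i\omega t}dt,\qquad |c_0|=1.\tag{27}$$

Here $f(t)=\frac12[\nu(t_0+t)+\nu(t_0-t)]$, with ν set to zero on the core and at negative times. In particular

$$\|f\|_2^2\le X_{out}/2=O(\kappa).$$

### The cost of the tails

Fix a large K, and let $\omega_1=i(\eta_1+K\kappa)$. The Schwarz inequality gives $|H(\omega_1)|=1+O(K^{-1/2})$. Apply the Poisson inequality to a/ω above the line $\omega=x+i\eta_1$:

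$$\ln\Big|\frac{a(\omega_1)}{\omega_1}\Big|^2\le\int\mathcal P(x)\ln\Big|\frac a\omega\Big|^2dx,\qquad \mathcal P(x)=\frac{K\kappa}{\pi(x^2+K^2\kappa^2)} .$$

We divide the line into three parts.

First take $|x|\le w=W+\kappa^{1.05}$. Since $\bar\delta\le D$, Eq. (11) gives $\ln|a|^2\le-L$ on the segment [−W,W] + iD. Apply the Poisson inequality from that segment. As $w-W\gg\eta_1$,

$$\int_{-w}^w\ln|a(x+i\eta_1)|^2dx\le-2WL\,(1-o(1)).$$

The factor 1/ω adds $O(w\ln(1/\kappa))=o(\kappa)$. Since w = o(κ), the weight $\mathcal P$ is asymptotically 1/(πKκ) here. This part contributes at most −2/K + o(1).

Next take $|x|\ge\kappa^{0.9}/2$. Here |a| ≤ 1, so the contribution is at most $O(\kappa^{0.1}\ln(1/\kappa))=o(1)$.

The remaining part has weight 1 − o(1), and Eq. (27) holds on it. Over the whole line, the mean of H with weight $\mathcal P$ is $H(\omega_1)$. By Plancherel's theorem its variance is at most $2\|f\|_2^2/K\kappa$. Applying Jensen's inequality to this part and adding the other two, we find

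$$\ln|H(\omega_1)|^2\le-\frac2K+\ln\Big(|H(\omega_1)|^2+\frac{2\|f\|_2^2}{K\kappa}\Big)+o(1).$$

Therefore $\|f\|_2^2/\kappa\ge|H(\omega_1)|^2-o(1)$. Letting K grow gives $X_{out}\ge2\kappa(1-o(1))$. By Eq. (7),

$$\bar\delta\ge\delta(0)=\tfrac12DX+O(D^2)\ge D\big[\pi/4+\kappa(1-o(1))\big].$$

Together with Eq. (24), this proves Eq. (5).

Finally, if λ → 0, Eqs. (8) and (24) give $\delta_*\sim\pi D/4$ with no further condition. Conversely, suppose that $r=\delta_*/D-\pi/4\to0$ along a sequence on which λ stays away from zero. Reducing W cannot increase $\delta_*$. Reduce it until $\lambda=\max(\sqrt{|r|},1/L)$. Equation (5) then gives r ≥ λ/4, a contradiction. This completes C).

## VII. Qubits and the NOT Operation

A NOT gate must in particular invert a fluxoid state. Our lower bounds therefore apply to its worst-case error. They hold equally for any two-level system with dephasing and a bounded Rabi frequency. Our constructions transfer populations and do not fix the relative phase needed for a full gate.

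For a qubit whose flux is poorly known, the adiabatic sweep proposed in Ref. [1] is close to the best possible, and the factor ln(Δ/D) cannot be designed away. Calibrating the bias to well within Δ/ln(Δ/D) recovers the error πD/4Δ of a perfectly tuned device. An uncorrected flat pulse, whose offset error is $(W/\Delta)^2$, needs the much stricter condition $W\ll\sqrt{D\Delta}$.

Two limitations remain. We have not found the exact constant in Eq. (4), which lies between 0.60 and 1. Also, like Ref. [1], we neglect relaxation and higher levels. Long tails need a long relaxation time, and making them with the bias alone needs large excursions, so a tunable barrier would be the natural way to produce them.

## References

[1] P. Silvestrini and L. Stodolsky, arXiv:cond-mat/0010129; see also arXiv:cond-mat/0004472.

[2] J. Johansson et al., arXiv:0807.0797; X. Dai et al., arXiv:2207.02017.

[3] Y. Kayanuma, J. Phys. Soc. Jpn. **53**, 108 (1984).

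[4] X. Lacour et al., Phys. Rev. A **75**, 033417 (2007); X. Lacour, S. Guérin and H. R. Jauslin, Phys. Rev. A **78**, 033417 (2008).

[5] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[6] N. I. Gershenzon, K. Kobzar, B. Luy, S. J. Glaser and T. E. Skinner, J. Magn. Reson. **188**, 330 (2007).

[7] X.-J. Lu, X. Chen, A. Ruschhaupt, D. Alonso, S. Guérin and J. G. Muga, Phys. Rev. A **88**, 033406 (2013), arXiv:1305.6127.

[8] R. L. Kosut, D. A. Lidar and H. Rabitz, arXiv:2507.01215.

[9] J. S. Freudenberg and D. P. Looze, IEEE Trans. Autom. Control **30**, 555 (1985).

[10] J. Dalibard, Y. Castin and K. Mølmer, Phys. Rev. Lett. **68**, 580 (1992).

[11] C. Zener, Proc. R. Soc. London A **137**, 696 (1932).

[12] C. L. Epstein, J. Magn. Reson. **167**, 185 (2004); J. F. Magland, arXiv:0903.4363.

[13] B. Simon, Ann. of Math. **150**, 1029 (1999).

[14] J. Baum, R. Tycko and A. Pines, Phys. Rev. A **32**, 3435 (1985).
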